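\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathrm A}
\newcommand{\D}{\mathrm D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Clf}{\operatorname{Clf}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{Tool}[thm]{Tool}

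\begin{document}

\title{On the fundamental groups of open Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fundamental groups of the smooth loci of Fano threefolds with Gorenstein canonical singularities. There are exactly $31$ of them, the largest being $C_3\times\fA_4$. If the Gorenstein condition is replaced by the existence of an anticanonical surface with rational double points, one obtains precisely the finite groups which act symplectically on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the groups $\pi_1(X^\circ)$, where $X^\circ$ is the smooth locus of a Fano threefold $X$ with Gorenstein canonical singularities. The threefolds themselves have not been classified, so we shall work with their anticanonical K3 surfaces and with the way these vary in moduli.

\begin{thm}\label{thm1}
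A group is isomorphic to $\pi_1(X^\circ)$ for some Fano threefold $X$ with Gorenstein canonical singularities if and only if it embeds into one of the twelve groups
\begin{gather*}
C_8,\quad \fD_{10},\quad \fD_{12},\quad C_4^2,\quad C_2\times Q_8,\quad \fA_{3,3},\quad \fS_4,\quad C_2\times\fA_4,\\
C_2^2\wr C_2,\quad Q_8\circ Q_8,\quad C_2^3\rtimes C_4,\quad C_3\times\fA_4 .
\end{gather*}
Counting the trivial group, this gives exactly $31$ groups.
\end{thm}

Here $\fA_{3,3}=C_3^2\rtimes\{\pm1\}$, the central product $Q_8\circ Q_8$ has order $32$, and $C_2^3\rtimes C_4$ is the group of Example \ref{ex:quadric}. All $31$ groups are displayed in \eqref{eq:31}.

The problem comes from the work of Keum and Zhang on open K3 surfaces, Enriques surfaces and Fano threefolds \cite{KZ}. They studied surfaces whose singularities all have type $\A_{p-1}$ for a single prime $p$; for Enriques surfaces the case $p=3$ was corrected and completed by Rams and Sch\"utt \cite{RS}. One motivation for this was to bound $\pi_1(X^\circ)$ for a Fano threefold $X$ containing such a surface as a Cartier divisor numerically equivalent to $-K_X$, see \cite[Thm.~3]{KZ}. We obtain a bound which needs no assumption on the surface.

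\begin{cor}\label{cor1}
\begin{enumerate}
\item[(a)] Let $X$ be a log terminal Fano threefold such that $-K_X$ is numerically equivalent to a Cartier divisor. Then $\pi_1(X^\circ)$ is solvable of order at most $36$, and the bound is attained.
\item[(b)] The torsion subgroups of the class groups of Gorenstein canonical Fano threefolds are exactly $C_n$ $(n\le6)$, $C_8$, $C_2^2$, $C_2^3$, $C_2^4$, $C_2\times C_4$, $C_2\times C_6$, $C_3^2$ and $C_4^2$.
\end{enumerate}
\end{cor}

Theorem \ref{thm1} is the three-dimensional counterpart of the classification of Miyanishi and Zhang for Gorenstein del Pezzo surfaces \cite{MZ}, where the groups are abelian of order at most $9$. Finiteness of $\pi_1(X^\circ)$ is due to Tian and Xu for canonical Fano threefolds \cite{TX}, and to Braun for all log terminal Fano varieties \cite{Bra}. For torsion in the class groups of terminal non-Gorenstein Fano threefolds, see \cite{Ca,Kh}.

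It follows quickly from theorems of Reid and Prokhorov that the groups in Theorem \ref{thm1} have order at most $36$ and act symplectically on a K3 surface. These conditions allow $47$ groups, and the main work is to decide which of them occur. Without the Gorenstein condition the answer is different, and much easier to derive from Mukai's classification \cite{Mu}:

\begin{thm}\label{thm2}
A group is isomorphic to $\pi_1(X^\circ)$ for a canonical Fano threefold $X$ such that $|-K_X|$ contains a normal surface with at worst rational double points if and only if it is a finite group of symplectic automorphisms of a K3 surface. In particular, the largest order is $960$.
\end{thm}

Section \ref{s:prelim} reduces Theorem \ref{thm1} to constructing twelve groups and excluding ten. The constructions are given in Section \ref{s:ex}. In Section \ref{s:moduli} we study the period map of the anticanonical system. Theorem \ref{thm1} and its corollary are proved in Section \ref{s:proof}, and Theorem \ref{thm2} in Section \ref{s:nonGor}.

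\medskip\noindent
{\it Convention:} We work over $\CC$. The cyclic, dihedral and binary dihedral groups of order $n$ are denoted by $C_n$, $\fD_n$ and $Q_n$. The symbols $\A_n,\D_n$ stand for singularities and for negative definite root lattices, and $U$ is the hyperbolic plane.

\section{Preliminaries and basics}\label{s:prelim}

Unless stated otherwise, Fano threefolds have Gorenstein canonical singularities, and K3 surfaces may have rational double points.

\subsection{Admissible actions}

Let $Y$ be a Fano threefold such that $Y^\circ$ is simply connected. We call a finite group $G\subset\Aut(Y)$ \emph{admissible} if the stabiliser of each point acts trivially on the fibre of $\omega_Y$ at that point.

\begin{lemm}\label{lem:adm}
The groups $\pi_1(X^\circ)$ of Fano threefolds $X$ are exactly the admissible groups. In particular, this class of groups is closed under taking subgroups.
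\end{lemm}

\begin{proof}
An admissible group contains no reflection, so it acts freely in codimension one, and $\omega_Y$ descends to $X=Y/G$. Thus $X$ is log terminal with $-K_X$ ample and Cartier, hence canonical. By purity $Y\to X$ is \'etale over $X^\circ$, and so $\pi_1(X^\circ)=G$.

Conversely, $G=\pi_1(X^\circ)$ is finite by \cite[Thm.~1.5]{TX}. The universal cover of $X^\circ$ extends to a finite normal cover $Y\to X$, and $\omega_Y$ is the pull-back of $\omega_X$. Hence $Y$ is a Fano threefold and $G$ is admissible.
\end{proof}

\subsection{Anticanonical surfaces}\label{ss:K3}

We keep the notation $X=Y/G$ and write $(-K_X)^3=2m$. Then $m$ is a positive integer and $h^0(-K_X)=m+3$. Prokhorov \cite[Thm.~1.5]{Pr} proved that $(-K_Y)^3\le72$, with equality only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$. Therefore
\begin{equation}\label{eq:36}
m\,|G|\le36 .
\end{equation}
A general member of $|-K_X|$ is a K3 surface by \cite{Re} (see also \cite{Am}). Let $S$ be any member which is a K3 surface, let $T\subset Y$ be its preimage, and put $L=-K_X|_S$. Since $H^1(\OO_X)=0$, all sections of $L$ extend to $X$.

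We write $\tau\le19$ for the total Milnor number of $S$. For a symplectic action of $G$ on a smooth K3 surface, the rank of the invariant part of $H^2$ depends only on $G$ \cite{Mu}; we denote it by $22-c(G)$.

\begin{lemm}\label{lem:T}
\begin{enumerate}
\item[(a)] $T$ is a K3 surface, and $G$ acts on it faithfully and symplectically.
\item[(b)] One has $\tau\ge c(G)$, with equality if and only if $T$ is smooth.
\item[(c)] If $T$ is smooth, then $\pi_1(S^\circ)=G$. Moreover, $X$ is then locally isomorphic to $S\times\CC$ along $S$, with any given local equation of $S$ as second coordinate.
\end{enumerate}
\end{lemm}

\begin{proof}
As $S$ is Cartier, $S^\circ\subset X^\circ$, so $T\to S$ is \'etale over $S^\circ$. Thus the ample Cartier divisor $T$ is connected and normal with rational double points, and it carries an invariant nowhere vanishing $2$-form. Also $H^1(\OO_T)=0$ because $H^1(\OO_Y)=H^2(\omega_Y)=0$. This gives (a).

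Let $\tilde T$ be the minimal resolution of $T$. The space $H^2(\tilde T,\QQ)^G$ is the sum of $H^2(S,\QQ)$, of dimension $22-\tau$, and of one line for each orbit of exceptional curves. This gives (b).

If $T$ is smooth, the preimage of $S^\circ$ is simply connected and $Y$ is smooth along $T$. A local equation of $S$ pulls back to an invariant coordinate on $Y$. Linearising the stabiliser proves (c).
\end{proof}

Let $\Lambda$ be the second cohomology lattice of the minimal resolution $\tilde S$. Let $M\subset\Lambda$ be spanned by the exceptional curves, with primitive closure $\overline M$. Then
\[
N:=H^2(S,\ZZ)=M^\perp .
\]
If $T$ is smooth, then $\overline M/M=\Hom(G,\CC^*)$, and the inclusion of this group in $M^\vee/M$ restricts a character to the stabilisers of the singular points (cf.~\cite[Lemma~2]{Xi}). In particular
\begin{equation}\label{eq:det}
|\det N|=|\det M|\,/\,|G^{\rm ab}|^2 .
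\end{equation}

\subsection{Symplectic groups of small order}\label{ss:groups}

Xiao \cite{Xi} listed the finite symplectic actions on K3 surfaces together with the singularities of their quotients. The data are reproduced in \cite{Ha} and \cite[Table~3]{KMO}. The nontrivial groups of order at most $36$ are Nos.~1--48, where $Q_8$ and $\SL_2(\mathbb F_3)$ each appear twice.

Of the resulting $47$ groups, $31$ embed into the groups of Theorem \ref{thm1}. In the following list, each group is contained in the last one before the next semicolon:
\begin{equation}\label{eq:31}
\begin{gathered}
1,\ C_2,\ C_4,\ C_8;\quad C_5,\ \fD_{10};\quad C_3,\ C_2^2,\ \fS_3,\ C_6,\ \fD_{12};\quad C_2\times C_4,\ C_4^2;\\
Q_8,\ C_2\times Q_8;\quad C_3^2,\ \fA_{3,3};\quad \fD_8,\ \fA_4,\ \fS_4;\quad C_2^3,\ C_2\times\fA_4;\\
C_2^4,\ C_2\times\fD_8,\ C_2^2\rtimes C_4,\ C_2^2\wr C_2;\quad C_4\circ Q_8,\ Q_8\circ Q_8;\\
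C_2^3\rtimes C_4;\quad C_2\times C_6,\ C_3\times\fA_4 .
\end{gathered}
\end{equation}
Ten of the other sixteen are shown in Table \ref{tab}; we call them \emph{critical}. Here $SD_{16}$ and $M_{16}=\Gamma_2d$ are the semidihedral and modular groups of order $16$, and $\Gamma_4c_2$ has abelianisation $C_2^3$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|l}
\text{No.}&G&|G|&c(G)&\text{singularities of the quotient}\\ \hline
8&C_7&7&18&3\A_6\\
20&Q_{12}&12&18&2\D_5+2\A_3+\A_2\\
26&SD_{16}&16&18&\D_4+\A_7+\A_3+4\A_1\\
31&C_3\times\fS_3&18&18&2\A_5+3\A_2+2\A_1\\
32&C_5\rtimes C_4&20&18&\A_4+4\A_3+2\A_1\\
42&\Gamma_4c_2&32&18&2\D_4+2\A_3+4\A_1\\
46&C_3^2\rtimes C_4&36&18&\text{(not needed)}\\
28&M_{16}&16&19&2\A_7+\A_3+2\A_1\\
29&Q_{16}&16&19&\text{(not needed)}\\
37,38&\SL_2(\mathbb F_3)&24&19&\text{(not needed)}
\end{array}
\]
\caption{The critical groups}\label{tab}
\end{table}

The remaining six groups contain a critical one. Namely, No.~33 contains $C_7$, No.~36 contains $Q_{12}$, Nos.~43--45 contain $M_{16}$, and No.~48 contains $C_3\times\fS_3$. By Lemma \ref{lem:adm} it therefore suffices to realise the twelve groups of Theorem \ref{thm1} and to rule out the ten critical groups.

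\section{Twelve Fano threefolds}\label{s:ex}

\subsection{Cones over del Pezzo surfaces}

Eight of the groups come from one construction.

\begin{lemm}\label{lem:cone}
Let $V$ be a smooth del Pezzo surface of degree at least $3$, and let $G\subset\Aut(V)$ be finite. Assume that $\det(dg_p)=\pm1$ whenever $g\in G$ fixes $p\in V$. Then $G$ is admissible on the projective cone $Y$ over the anticanonical model of $V$.
\end{lemm}

\begin{proof}
The total space of $\omega_V$ resolves the affine cone and carries a natural nowhere vanishing $3$-form. Hence the affine cone is Gorenstein canonical, and $\omega_Y$ has an invariant generator there. The divisor at infinity is a copy of $V$ on which $\omega_Y$ restricts equivariantly to $\omega_V^{2}$, so the stabilisers act trivially there too. Finally $-K_Y$ is twice a hyperplane section, and $Y^\circ$ is a line bundle over $V$, hence simply connected.
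\end{proof}

The hypothesis is automatic for involutions, so only elements of larger order need checking.

\begin{examp}[$C_3\times\fA_4$ and $\fA_{3,3}$]
Take $V=\PP^2$. A matrix in $\SL_3$ has $\det(dg_p)=\lambda^{-3}$ at an eigenvector with eigenvalue $\lambda$. Hence the image of any finite subgroup of $\SL_3$ of exponent $6$ satisfies the hypothesis.

The diagonal matrices in $\SL_3$ with entries in $\mu_6$ and the cyclic permutation matrix generate such a group, with image $C_3\times\fA_4$. So do the diagonal matrices in $\SL_3$ with entries in $\mu_3$ and the negatives of the transposition matrices, with image $\fA_{3,3}$.
\end{examp}

\begin{examp}[$C_2^2\wr C_2$ and $C_2^3\rtimes C_4$]\label{ex:quadric}
Take $V=\PP^1\times\PP^1$. At a fixed point of $(x,y)\mapsto(\alpha y,\beta x)$ the determinant is $-(\alpha\beta)'(x)$, which is $\pm1$ if $(\alpha\beta)^2=1$. This covers $C_2^2\wr C_2$ for a Klein four-group $C_2^2\subset\PGL_2$.

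It also covers the group of order $32$ generated by $(ix,iy)$ and $(y,1/x)$. Its elements are
\[
(ax^{\varepsilon},by^{\varepsilon}),\quad (ay^{\varepsilon},bx^{-\varepsilon})\qquad(a^4=1,\ b=\pm a,\ \varepsilon=\pm1),
\]
and the maps $(ax,by)$ have determinants $a^{\pm1}b^{\pm1}=\pm1$. We denote this group by $C_2^3\rtimes C_4$. Having exponent $4$ and two generators, it is No.~41, or $\Gamma_7a_1$, in Xiao's list.
\end{examp}

\begin{examp}[$\fD_{10}$, $\fD_{12}$, $\fS_4$ and $C_2\times\fA_4$]
Suppose that $g$ rotates an anticanonical cycle of lines nontrivially. Then $g$ has no fixed point on the cycle, and it preserves the $2$-form with poles along the cycle. So all its determinants equal $1$. This applies to the elements of order $5$ on the quintic del Pezzo surface, and yields $\fD_{10}\subset\fS_5$.

On the sextic surface $\{x_1x_2x_3=1\}\subset(\PP^1)^3$, consider the permutations of the coordinates, the group $E$ of even sign changes and the inversion $\iota$. They give
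\[
\fD_{12}=\langle\iota\rangle\times\fS_3,\qquad \fS_4=E\rtimes\fS_3,\qquad C_2\times\fA_4=\langle\iota\rangle\times(E\rtimes C_3).
\]
The elements of order $3$ and $6$ rotate the hexagon of lines. Those of order $4$ are conjugate to $(x_2,-x_1,-x_3)$. This map fixes only $(0,0,\infty)$ and $(\infty,\infty,0)$, with determinant $1$ at both points.
\end{examp}

\subsection{Three linear actions}

\begin{examp}[$C_4^2$ and $Q_8\circ Q_8$]
A subgroup of $\SL_4$ of exponent $4$ acts trivially on the fibres of $\omega_{\PP^3}=\OO(-4)$ over fixed points, so its image in $\PGL_4$ is admissible. The diagonal matrices in $\SL_4$ with entries in $\mu_4$ give $C_4^2$. The block diagonal group $Q_8\times Q_8$ gives $Q_8\circ Q_8$.
\end{examp}

\begin{examp}[$C_2\times Q_8$]
The threefold
\[
Y=\{ab=u^2-v^2,\ cd=2uv\}\subset\PP^5
\]
has four nodes and $\omega_Y=\OO_Y(-2)$. By the Lefschetz theorem $Y^\circ$ is simply connected. An element $A$ of the standard $Q_8\subset\SL_2$ multiplies $u^2-v^2$ and $uv$ by signs $\chi_1(A)$ and $\chi_2(A)$. Let $(\varepsilon,A)\in\{\pm1\}\times Q_8$ act by
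\[
(a,b,c,d,u,v)\mapsto\bigl(a,\ \chi_1(A)b,\ \varepsilon c,\ \varepsilon\chi_2(A)d,\ A(u,v)\bigr).
\]
The determinant $\chi_1\chi_2$ equals the product of the characters of the two equations, so the isomorphism $\omega_Y\cong\OO_Y(-2)$ is equivariant. The invariant sections $a^2,b^2,c^2,d^2$ have no common zero on $Y$. Hence the action, which is faithful, is admissible.
\end{examp}

\subsection{The cyclic group of order eight}

\begin{lemm}\label{lem:C8}
The double solid
\[
X=\{w^2=xyz^4+x^2y^2t^2\}\subset\PP(1,1,1,1,3)
\]
has canonical singularities, and $\pi_1(X^\circ)=C_8$.
\end{lemm}

\begin{proof}
We have $|xyz^4|+|x^2y^2t^2|\ge|xyz|^{8/5}|t|^{6/5}$, and the reciprocal of the right-hand side is locally integrable. Hence $(\PP^3,\frac12B)$ is klt for a general member $B$ of the pencil spanned by the two monomials. Such a member is projectively equivalent to our branch surface. Thus $X$ is log terminal and Gorenstein, hence canonical.

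Put $p=w+xyt$ and $q=w-xyt$, so that $pq=xyz^4$. The functions $x/z$, $y/z$, $p/z^3$ identify the open set $\{xyz\neq0\}$ with $(\CC^*)^3$. Its complement consists of the prime divisors $\{x=w=0\}$, $\{y=w=0\}$, $\{z=p=0\}$ and $\{z=q=0\}$. Along them the three functions have orders
\[
(2,0,1),\quad(0,2,1),\quad(-1,-1,1),\quad(-1,-1,-3).
\]
These vectors are the classes of the meridians, so $\pi_1(X^\circ)$ is the quotient of $\ZZ^3$ by their span. This quotient is cyclic of order $8$.
\end{proof}

\section{Moduli of anticanonical surfaces}\label{s:moduli}

In this section $|-K_X|$ is assumed to be base point free. It defines a finite morphism $\varphi:X\to\PP=\PP^{m+2}$. We let $S$ vary over a sufficiently small dense open subset $\mathcal U$ of the dual space $\PP^\vee$.

\subsection{Monodromy}

We use the following form of Radon inversion, due to Brylinski \cite[\S5]{Bry} (see also \cite[Ch.~IV]{KW}).

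\begin{Tool}\label{tool}
For a perverse sheaf $K$ on $\PP$, let $R(K)$ be the zeroth perverse cohomology sheaf of its Radon transform. On a dense open subset of $\PP^\vee$ it is, up to shift, the local system with stalks $H^{-1}(H,K|_H)$, $H\in\PP^\vee$. The functor $R$ is an equivalence between the categories of perverse sheaves on $\PP$ and on $\PP^\vee$, both taken modulo constant sheaves. In particular, if $K$ is simple and non-constant, then $R(K)$ has exactly one non-constant simple constituent, and this constituent determines $K$.
\end{Tool}

By \cite{SD} applied to $\tilde S$, either $\varphi$ is birational onto its image, or it has degree $2$ and $\varphi(S)$ is rational. In the first case put $K=\varphi_*\IC_X$. In the second case let $K$ be the part of $\varphi_*\IC_X$ which is anti-invariant under the covering involution. As $\varphi$ is finite, $K$ is a simple non-constant perverse sheaf with three-dimensional support.

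\begin{prop}\label{prop:18}
The non-constant constituent of $R(K)$ restricts on $\mathcal U$ to an irreducible complex local system $\mathcal V\subset H^2(S,\CC)$ containing $H^{2,0}\oplus H^{0,2}$. Consequently the period map on $\mathcal U$ is not constant, and $\tau\le18$ for general $S$.
\end{prop}

\begin{proof}
The surface $S$ is a general hyperplane section and a rational homology manifold, so $\IC_X|_S=\CC_S[3]$. Hence the local system $\mathcal W$ given by $R(K)$ is $H^2(S,\CC)$ or its anti-invariant part. In both cases it contains $H^{2,0}\oplus H^{0,2}$.

By \cite[\S4]{De}, $\mathcal W$ is semisimple, and its monodromy invariants form a Hodge substructure which comes from a smooth compactification of the total space of the family. That space is birational to $X\times\PP^{m+1}$, so it has no holomorphic $2$-forms. Therefore the orthogonal complement $\mathcal V$ of the invariants contains $H^{2,0}\oplus H^{0,2}$. It is irreducible by Tool \ref{tool}.

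If the period map were constant, $H^{2,0}$ would be a proper local subsystem of $\mathcal V$, which is impossible. If $\tau=19$, then $L^\perp\subset N$ has rank $2$ and the period map is constant. Thus $\tau\le18$.
\end{proof}

\subsection{The cyclic group of order seven}

For $\tau=18$ the periods lie on a modular or Shimura curve. For $C_7$ this curve is too large to be dominated by an anticanonical pencil.

\begin{prop}\label{prop:7}
If $|-K_X|$ is base point free, then $G\not\cong C_7$.
\end{prop}

\begin{proof}
Suppose that $G=C_7$. By Proposition \ref{prop:18} and Lemma \ref{lem:T}, the surface $T$ is smooth. So $N$ has signature $(3,1)$ and, by \eqref{eq:det}, determinant $-7$. Write $L$ as a multiple of a primitive vector of square $2n$. Then $n\le5$ by \eqref{eq:36}. As $2n$ is prime to $7$, the lattice $P=L^\perp\subset N$ has determinant $-14n$. Its signature is $(2,1)$.

A generator of $G$ has three fixed points on $T$. By the holomorphic Lefschetz formula its eigenvalues there are $\zeta^{\pm1}$, $\zeta^{\pm2}$ and $\zeta^{\pm3}$, where $\zeta$ is a primitive seventh root of unity. Hence the monodromy over $\mathcal U$ preserves each fixed point and each eigenline, and so each exceptional curve on $\tilde S$. It thus acts trivially on $P^\perp\subset\Lambda$, and hence on $P^\vee/P$.

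Let $\HH$ be the component of the period domain of $P$ containing our periods; it is a copy of the upper half-plane. Let $\Gamma$ be the group of isometries of $P$ which preserve $\HH$ and act trivially on $P^\vee/P$. Since $-1\notin\Gamma$, this group acts faithfully on $\HH$. The period map is a non-constant morphism
\[
j:\mathcal U\to\Gamma\backslash\HH .
\]
Let $d$ be its degree on a general line $\ell\subset\PP^\vee$, and put $\nu=\operatorname{area}(\Gamma\backslash\HH)/2\pi$. We shall prove the incompatible inequalities
\begin{equation}\label{eq:three}
d\,\nu\le1,\qquad d\ge2,\qquad \nu\ge\tfrac23 .
\end{equation}

\emph{First inequality.} This is a form of Fujita's semipositivity \cite{Fu}. Write the pencil $\ell$ as $s_t=s_0+ts_1$, and let $\omega_t$ be the residue along $S_t$ of the rational $3$-form $1/s_t$. These forms identify the Hodge bundle $H^{2,0}$ on $\ell\cap\mathcal U$ with the restriction of $\OO_\ell(1)$. The first Chern form of the Hodge metric is the pull-back under $j$ of $1/2\pi$ times the hyperbolic area form. So its integral is $d\nu$.

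The base curve of the pencil is a transversal intersection inside $X^\circ$, so every $S_t$ is smooth along it. Integrating near this curve bounds $\|\omega_t\|^2=\int\omega_t\wedge\bar\omega_t$ from below by a positive constant, locally on all of $\ell$. Hence $-\log\|\omega_t\|^2$ extends subharmonically across the finite set $\ell\setminus\mathcal U$. This gives $d\nu\le\deg\OO_\ell(1)=1$.

\emph{Second inequality.} The periods fill an open subset of a smooth conic in $\PP(P\otimes\CC)$, so $\mathcal V=P\otimes\CC$. Since $\Gamma$ acts faithfully, $\mathcal V=j^*\mathcal V_0$ generically, for an irreducible local system $\mathcal V_0$ on an open subset of $\Gamma\backslash\HH$.

If $d=1$, then this curve is rational and $j$ is a quotient of two linear forms. That is, we can identify its completion with a line $\ell'\subset\PP$ in such a way that $j(H)=H\cap\ell'$. The transform of $\IC_{\ell'}(\mathcal V_0)$ then also restricts generically to $\mathcal V$. Tool \ref{tool} gives $K\cong\IC_{\ell'}(\mathcal V_0)$, although the supports differ. Hence $d\ge2$.

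\emph{Third inequality.} We use the classical passage from ternary lattices to quaternion orders (cf.~\cite[Ch.~22]{Vo}, and \cite{HL} in the context of K3 surfaces). The even Clifford algebra $\mathfrak o=\Clf^0(P)$ of the form $x^2/2$ is an order of reduced discriminant $7n$ in an indefinite quaternion algebra.

Let $\gamma\in\Gamma$ have determinant $1$. Then $\gamma$ is conjugation by some $\alpha\in(\mathfrak o\otimes\QQ)^*$. Since $\gamma$ extends to $\Lambda$ by the identity on $P^\perp$, the element $\alpha$ normalises $\Clf(\Lambda)$. As $\Lambda$ is even unimodular, $\Clf(\Lambda)\otimes\ZZ_p$ is a full matrix ring for every prime $p$. So a rational multiple of $\alpha$ is a unit of $\Clf(\Lambda)$, and hence of $\mathfrak o$, because $P\subset\Lambda$ is primitive. Its norm is $+1$ since $\gamma$ preserves $\HH$. Thus a subgroup of index at most $2$ in $\Gamma$ lies in $\mathfrak o^1/\{\pm1\}$, where $\mathfrak o^1$ is the group of units of norm one. Therefore
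\[
2\nu\ \ge\ \nu_1:=\operatorname{area}(\mathfrak o^1\backslash\HH)/2\pi .
\]
For an Eichler order of level $k$ in the algebra of discriminant $D$, one has \cite[Ch.~39]{Vo}
\[
\nu_1=\frac k6\,\prod_{p\mid k}\Bigl(1+\frac1p\Bigr)\prod_{p\mid D}(p-1).
\]
An order is Eichler at each prime whose square does not divide its reduced discriminant. For $n=3,5$ this gives $\nu_1\ge n-1\ge2$.

Now let $n\in\{1,2,4\}$. As $-7$ is a $2$-adic square, $N\otimes\ZZ_2\cong U\oplus U$, and so $P\otimes\ZZ_2\cong U\oplus\langle-2n\rangle$. Hence $\mathfrak o\otimes\ZZ_2$ is an Eichler order in the split algebra. The quaternion algebra is then unramified outside $7$, hence split. So $D=1$, $k=7n$ and $\nu_1\ge4/3$. This proves \eqref{eq:three}.
\end{proof}

\section{The fundamental groups of open Fano threefolds}\label{s:proof}

\subsection{Base points}

Let $L$ be an ample line bundle of degree $2m$ with base points on a K3 surface $S$. By \cite{SD}, on $\tilde S$ we have $L=(m+1)F+O$, where $|F|$ is an elliptic pencil and the fixed part $O$ is a section. The curves contracted in $S$ are the fibre components disjoint from $O$, together with $O$ if $m=1$. In that case $O$ gives a node.

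Every fibre of $S^\circ\setminus O\to\PP^1$ has a reduced component. As in \cite[\S2]{KZ}, Nori's lemma \cite[Lemma~1.5]{No} shows that
\begin{equation}\label{eq:nori}
\pi_1(F\setminus O)=\langle a,b\rangle\longrightarrow\pi_1(S^\circ)\quad\text{is surjective.}
\end{equation}
The commutator $[a,b]$ is a loop around $O$. It is therefore trivial in $\pi_1(S^\circ)$ if $m>1$, and it generates the image of the local fundamental group of the node if $m=1$.

\begin{prop}\label{prop:base}
If $|-K_X|$ has base points, then $G$ is not critical.
\end{prop}

\begin{proof}
Take $S$ general. By \eqref{eq:nori}, $G$ is generated by two elements $a,b$ with $[a,b]^2=1$. So its commutator subgroup is generated by elements of order at most $2$. The group $\Gamma_4c_2$ needs three generators. The commutator subgroups of $Q_{12}$, $C_3\times\fS_3$, $C_5\rtimes C_4$ and $C_3^2\rtimes C_4$ are nontrivial of odd order. Those of $SD_{16}$, $Q_{16}$ and $\SL_2(\mathbb F_3)$ are $C_4$, $C_4$ and $Q_8$. This leaves $M_{16}$ and $C_7$.

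Let $G=M_{16}$. Then $m=1$ since $G$ is not abelian, and $T$ is smooth since $c(G)=19$. By Table \ref{tab} the reducible fibres have root types $\A_7,\A_7,\A_3,\A_1$. The quotient $C_2^2$ of $G$ provides two classes in $H^1(S^\circ,\ZZ/2)$ which restrict to a basis of $H^1(F\setminus O,\ZZ/2)$. So the monodromy of the fibration is trivial modulo $2$, and all singular fibres have type $I_{2k}$ or $I_{2k}^*$. They must then be exactly $I_8,I_8,I_4,I_2$. But their Euler numbers add up to $22$ instead of $24$.

Let $G=C_7$. The anticanonical map sends the complement of the base locus onto a dense subset of a surface $W$, and its general fibres are the curves $F\setminus O$. So the generic fibre is an elliptic curve $E$ over $\CC(W)$ with its origin removed. The cover $Y\to X$ induces a cyclic cover of $E$ of degree $7$. It is geometrically connected by \eqref{eq:nori}, and unramified at the origin because $G$ is abelian. By Kummer theory $E$ has a rational point of order $7$.

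Hence $E$ is a pull-back of the universal curve for $\Gamma_1(7)$. So $X$ dominates either an elliptic curve or the elliptic modular surface for $\Gamma_1(7)$, which is a K3 surface. Both contradict $H^1(\OO_X)=H^2(\OO_X)=0$, as $X$ has rational singularities.
\end{proof}

\subsection{Covers of degree $72$}

\begin{lemm}\label{lem:72}
If $G$ is critical, then $m\,|G|<36$.
\end{lemm}

\begin{proof}
Otherwise $G$ is $Q_{12}$, $C_3\times\fS_3$ or $C_3^2\rtimes C_4$, and $Y$ is one of the two weighted projective spaces from \S\ref{ss:K3}. After conjugation $G$ lies in the Levi subgroup of $\Aut(Y)$ given by linear maps preserving the weights. Admissibility means that each linear lift with a nonzero fixed vector has determinant $1$.

On $\PP(1,1,4,6)$, lift $g\in G$ to $(A,1,\eta)$ with $A\in\operatorname{GL}_2$. This lift has determinant $1$. So has its rescaling by any $t$ with $t^6\eta=1$, whence $t^{12}=1$ and $\eta=\pm1$. Rescaling by $t=i$ if necessary, we get $\eta=1$ and $\det A=1$. Thus $G\subset\SL_2/\{\pm1\}$, which contains none of the three groups.

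On $\PP(1,1,1,3)$, lift $g$ to $(A,1)$. In the same way $\det A=1$, and $\lambda^6=1$ for every eigenvalue $\lambda$ of $A$. So $G\subset\PGL_3$ has no element of order $4$, and $G=C_3\times\fS_3$. A central element of order $3$ has three distinct eigenvalues. Its centraliser in $\PGL_3$ is an extension of $C_3$ by a torus, so the involutions in it commute. This is false in $\fS_3$.
\end{proof}

\subsection{Plane sextics}

The next lemma shows that a double plane with $\tau=18$ rarely extends to a threefold.

\begin{lemm}\label{lem:field}
Let $e\in\{1,2\}$, and suppose that the Fano threefold $X$ is given by
\[
w^2=f_0(x,y,z)+sf_1(x,y,z)+s^2f_2(x,y,z)+\cdots\quad\text{in }\PP(1,1,1,e,3).
\]
Assume that $S=\{s=0\}$ is a K3 surface with $\tau=18$ whose cover $T$ is smooth. Then $e=1$, and there is a nonzero section $\theta$ of $T_{\PP^2}(1)$ tangent to the sextic $B=\{f_0=0\}$.
\end{lemm}

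\begin{proof}
The curve $B$ has simple singularities. Let $J$ be the span of the three partial derivatives of $f_0$. It defines a subscheme $Z\subset\PP^2$ of length $18$, with ideal sheaf $\mathcal I$.

We first claim that $H^0(\mathcal I(4))=0$. Otherwise take a quartic $g$ containing $Z$ and a general $p\in J$. They define a complete intersection of length $20$, in which $Z$ is linked to a scheme of length $2$. The latter is a complete intersection of type $(1,2)$. By liaison the ideal of $Z$ is generated by $g$, $p$ and a form of degree $4+5-3=6$. So $J$ lies in the ideal $(g,p)$, and $Z$ has length at least $20$, a contradiction.

Let $k\ge1$ be minimal with $f_k\neq0$. It exists, since the cone $w^2=f_0$ is not log terminal. By Lemma \ref{lem:T}(c), the right-hand side $f$ of the equation defines a trivial deformation of each singularity of $S$. So in affine coordinates $\partial_sf\in(f,\partial_xf,\partial_yf)$ near that point. Reducing modulo $s^k$ gives $f_k\in H^0(\mathcal I(6-ke))$, and the claim forces $k=e=1$.

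Moreover $f_1\notin J$, since otherwise adding multiples of $s$ to $x,y,z$ would remove $f_1$. Thus
\begin{equation}\label{eq:ribbon}
H^0(\mathcal I(5))\neq J .
\end{equation}
The vector fields tangent to $B$ form a bundle $\mathcal F$ of rank $2$ and determinant $\OO(-3)$, with an exact sequence
\[
0\to\mathcal F\to T_{\PP^2}\to\mathcal I\cdot\OO_B(6)\to0 .
\]
It gives $\chi(\mathcal F(-1))=3-(21-18)=0$. We have $h^0(\mathcal F(-1))=0$ because $B$ is not a union of concurrent lines, and $h^1(\mathcal F(-1))>0$ by \eqref{eq:ribbon}. By Serre duality $h^0(\mathcal F(1))=h^2(\mathcal F(-1))>0$.
\end{proof}

\begin{lemm}\label{lem:six}
In the situation of Lemma \ref{lem:field}, one of the following holds.
\begin{enumerate}
\item[(a)] $\theta$ vanishes identically on no component of $B$, and $B$ has at most six singular points.
\item[(b)] $B$ is the union of a line and a quintic with at most three singular points.
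\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $\theta$ vanishes on no component. Let $B$ have $\sigma$ singular points, with $r$ branches in total and total delta invariant $\delta$. The local flows of $\theta$ fix the singular points and lift to the normalisation $\tilde B$. So $\theta$ induces a section of $T_{\tilde B}(1)$ with finitely many zeros, among them the $r$ points above the singularities. Hence
\[
r\le e(\tilde B)+6=2\delta-12 .
\]
Milnor's formula reads $2\delta=18+r-\sigma$, so $\sigma\le6$.

Otherwise divide $\theta$ by the equations of the components on which it vanishes. Their total degree is at most $2$, since $H^0(T_{\PP^2}(-2))=0$. The integral curves of a section of $T_{\PP^2}(-1)$ are concurrent lines, and $B$ does not contain four such lines. So we have divided by a single linear form, and the resulting vector field on $\PP^2$ has no curve of zeros. It therefore has at most three zeros. Being tangent to the residual quintic, it vanishes at the singular points of that curve.
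\end{proof}

\begin{prop}\label{prop:m1}
If $|-K_X|$ is base point free and $m=1$, then $G$ is none of $C_3\times\fS_3$, $C_5\rtimes C_4$, $\Gamma_4c_2$, $Q_{12}$.
\end{prop}

\begin{proof}
Here $\varphi$ is a double cover of $\PP^3$ branched along a sextic. If $G$ is one of the four groups and $S$ is general, then $\tau=18$ and $T$ is smooth by Proposition \ref{prop:18} and Lemma \ref{lem:T}. So Lemma \ref{lem:six} applies, and $B$ has the singularities given in Table \ref{tab}.

For the first three groups there are at least seven singular points, so $B$ is the union of a line and a quintic as in (b). Apart from at most three points, every singularity of $B$ is an $\A_{2k-1}$ at which the line meets the quintic with multiplicity $k$. The exceptions must include all points of type $\A_2$, $\A_4$ and $\D_4$. So the remaining multiplicities add up to at least
\[
3+3+1+1,\qquad 2+2+1+1,\qquad 2+1+1+1+1
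\]
respectively. Each sum exceeds $5$, a contradiction.

For $Q_{12}$ we have $\delta=11$, so $B$ is reducible. The only points with more than one branch are $2\D_5+2\A_3$. Each has two branches, meeting with multiplicity $2$. For any splitting $B=B_1+B_2$ the number $B_1.B_2$ is therefore even, and the degrees are $2$ and $4$. So $B$ contains no line, and it contains a smooth conic $C$ through all four points.

By Lemma \ref{lem:six}, $\theta$ restricts to a nonzero section of $T_C(1)$. This bundle has degree $4$, so the four points are simple zeros and there are no others. In local coordinates with $C=\{y=0\}$ write $\theta=a\,\partial_x+yb\,\partial_y$. The Camacho--Sad formula \cite{CS} states that the residues of $(b/a)(x,0)\,dx$ add up to $C^2=4$.

At each of our points the residue is $b(0)/a_x(0)$. Tangency to the second branch forces it to be $2$ if $B=\{y(y-x^2)=0\}$, and $2/3$ if $B=\{y(x^2-y^3)=0\}$. The sum is $16/3$, a contradiction.
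\end{proof}

\subsection{Two lattice arguments}

\begin{lemm}\label{lem:Q12}
If $G=Q_{12}$ and $T$ is smooth, then $m\neq2$.
\end{lemm}

\begin{proof}
The $2$-part of $M^\vee/M$ is $(\ZZ/4)^4$, with orthogonal generators of squares $-\frac54,-\frac54,-\frac34,-\frac34$. The stabilisers of the four points $2\D_5+2\A_3$ all map onto $G^{\rm ab}=C_4$. So we may assume that $\overline M/M$ is generated by $(1,1,1,1)$.

The vectors $(1,0,1,0)$ and $(1,0,0,1)$ are isotropic and orthogonal to this generator, and their product is $-\frac14$ modulo $\ZZ$. Since $\det N=-48$ by \eqref{eq:det}, they generate the $2$-part of the discriminant group of $\overline M$. Hence the discriminant form of $N$ at $2$ is that of $U(4)$.

It follows that $N\otimes\ZZ_2$ is the sum of $U(4)$ and an even unimodular binary lattice of determinant $3$. Therefore
\[
m=\tfrac12L^2=a^2+ab+b^2+4uv\qquad\text{for some }a,b,u,v\in\ZZ_2 .
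\]
Such a number is odd or divisible by $4$.
\end{proof}

\begin{lemm}\label{lem:SD}
If $|-K_X|$ is base point free, then $G\not\cong SD_{16}$.
\end{lemm}

\begin{proof}
Suppose otherwise and take $S$ general, so that $T$ is smooth. Put $X'=Y/C_8$ and $S'=T/C_8$, with the double cover $\pi:S'\to S$. The singularities of $S'$ are $2\A_7+\A_3+\A_1$ (No.~14 in \cite{Xi}). By \eqref{eq:det}, the rank $4$ lattices $N$ and $N'=H^2(S',\ZZ)$ have determinants $-128$ and $-8$. Hence $\pi^*N\cong N(2)$ has index $16$ in $N'$.

The covering involution acts trivially on $N'$, so taking norms gives $2N'\subset\pi^*N$. Comparing indices, we find $\pi^*N=2N'$. Thus $\pi^*L=2L'$ for an ample line bundle $L'$ with $L'^2=m$. This number is even, so $m=2$ by \eqref{eq:36}.

The bundle $L'$ has no base points. Indeed, the local fundamental groups of $S'$ inject into the abelian group $C_8$, so none is generated by the commutator in \eqref{eq:nori}. Hence $L'$ presents $S'$ as a double plane $w^2=f_0(x,y,z)$.

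We next extend $L'$ to $X'$. The map $X'^\circ\to\PP^{m+2}$ has finite fibres, and $S'^\circ$ is the preimage of a general hyperplane. By the Lefschetz theorem \cite[Part~II, 1.2]{GM} the pair $(X'^\circ,S'^\circ)$ is $2$-connected. So $H^2(X'^\circ,\ZZ)\to H^2(S'^\circ,\ZZ)$ is injective with torsion-free cokernel. Hence $c_1(L')$ extends to a class whose double is $c_1(-K_{X'})$. By the Kummer sequence this class is algebraic.

We obtain a Weil divisor $H$ on $X'$ with $2H\sim-K_{X'}$ and $H|_{S'}\sim L'$. It is Cartier along $S'$ by Lemma \ref{lem:T}(c). We have $H^1(X',K_{X'}+kH)=0$ for all $k\ge0$, by Kawamata--Viehweg vanishing for $k>0$ and by duality for $k=0$. So the section ring of $L'$ is the quotient of the section ring of $H$ by the equation $s$ of $S'$, which has degree $2$.

Thus $X'$ is a sextic in $\PP(1,1,1,2,3)$. After completing the square it has the form of Lemma \ref{lem:field} with $e=2$, which that lemma excludes.
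\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The twelve groups were realised in Section \ref{s:ex}. By \S\ref{ss:groups} it remains to show that $G=\pi_1(X^\circ)$ is never critical.

Suppose that it is. Then $|-K_X|$ is base point free by Proposition \ref{prop:base}. Proposition \ref{prop:18} and Lemma \ref{lem:T} show that $c(G)=18$ and that $T$ is smooth for general $S$. The groups $C_7$ and $SD_{16}$ are excluded by Proposition \ref{prop:7} and Lemma \ref{lem:SD}. Lemma \ref{lem:72} excludes $C_3^2\rtimes C_4$. It also gives $m=1$ for $C_3\times\fS_3$, $C_5\rtimes C_4$ and $\Gamma_4c_2$, and $m\le2$ for $Q_{12}$. These cases contradict Proposition \ref{prop:m1} and Lemma \ref{lem:Q12}.
\qed

\subsection{Proof of Corollary \ref{cor1}}

(a) Let $H\equiv-K_X$ be Cartier. By Riemann--Roch,
\[
\chi(tH)-\chi((t-1)H)=\tfrac12H^3t^2+\text{const},
\]
so $H^3$ is even. The divisor $K_X+H$ is torsion, and the associated cyclic cover is a Gorenstein canonical Fano threefold. Thus $\pi_1(X^\circ)$ has a normal subgroup from \eqref{eq:31} with finite cyclic quotient, and it is solvable. Prokhorov's bound on the universal cover gives $|\pi_1(X^\circ)|\le72/H^3\le36$. Equality holds for $C_3\times\fA_4$.

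(b) The torsion subgroup of the class group is $\Hom(\pi_1(X^\circ),\CC^*)$. The groups stated are the abelianisations of those in \eqref{eq:31}.
\qed

\section{Non-Gorenstein threefolds}\label{s:nonGor}

By Mukai \cite{Mu}, a finite group acts faithfully and symplectically on a K3 surface if and only if it embeds into one of
\[
L_2(7),\ \fA_6,\ \fS_5,\ M_{20},\ F_{384},\ \fA_{4,4},\ T_{192},\ H_{192},\ N_{72},\ M_9,\ T_{48}.
\]
The largest is $M_{20}$, of order $960$. The only one whose order is divisible by $288$ is $\fA_{4,4}$, of order $288$.

\subsection{Equivariant extensions}

\begin{lemm}\label{lem:mukai}
Each of the eleven groups acts on a Gorenstein canonical Fano threefold $Y$ with $\pi_1(Y^\circ)=1$, preserving a smooth surface $T\in|-K_Y|$ on which it acts faithfully and symplectically.
\end{lemm}

\begin{proof}
For ten groups we use the surfaces of \cite[(0.4)]{Mu}. Those for $L_2(7)$, $M_{20}$, $F_{384}$ and $T_{192}$ are quartics, and we take $Y=\PP^3$. Those for $\fA_6$, $\fS_5$ and $N_{72}$ are complete intersections of type $(2,3)$, and we take the quadric. Those for $M_9$ and $T_{48}$ are double planes, and we take $\PP(1,1,1,3)$. The group $H_{192}$ acts by sign changes and symmetries of a hexagon on the nodal threefold
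\[
Y=\{x_1^2+x_4^2=x_2^2+x_5^2=x_3^2+x_6^2\}\subset\PP^5,
\]
with $T$ given by $x_1^2+x_3^2+x_5^2=x_2^2+x_4^2+x_6^2$.

For $\fA_{4,4}$ we need another model. Let $C\subset\PP^2$ be the conic $\sum x_i^2=0$, and put
\[
Y=C^3,\qquad T=\Bigl\{\sum x_iy_iz_i=0\Bigr\}.
\]
At a singular point of $T$, each of $x,y,z$ would be proportional to the coordinatewise product of the other two. If no coordinate vanishes, this forces $z_1^2=z_2^2=z_3^2$, so $z\notin C$. If $x_1=0$, say, then $y_1=z_1=0$ and $x_3/x_2=(y_3/y_2)(z_3/z_2)$, although all three ratios are $\pm i$. So $T$ is smooth.

The surface $T$ is preserved by the permutations of the factors, by the simultaneous permutations of the coordinates, and by the triples of diagonal sign matrices in $\SL_3$ with product $1$. These generate a group of order $576$. As it is generated by involutions, its symplectic subgroup has index at most $2$. By Mukai's theorem that subgroup is $\fA_{4,4}$.
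\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $X$ be canonical, and let $S\in|-K_X|$ be normal with rational double points. Then $S$ is Cartier outside a finite set, and $(X,S)$ is plt by inversion of adjunction. The group $G=\pi_1(X^\circ)$ is finite by \cite{TX}, and the corresponding cover $(Y,T)$ is again plt. So $T$ is normal. As in Lemma \ref{lem:T}(a), it is a K3 surface on which $G$ acts faithfully and symplectically.

Conversely, let $G$ be a subgroup of one of the eleven groups, acting on $(Y,T)$ as in Lemma \ref{lem:mukai}. A divisor fixed pointwise by some $g\neq1$ would meet the ample divisor $T$ in a curve, whereas $g$ has finitely many fixed points on $T$. So $G$ acts freely in codimension one, and $X=Y/G$ is a log terminal Fano threefold with $\pi_1(X^\circ)=G$.

The surface $S=T/G$ has rational double points, and $(X,S)$ is plt. The $3$-form with a pole along $T$ is invariant because its residue is. Hence $K_X+S\sim0$. The discrepancies of exceptional divisors over $(X,S)$ are therefore integers greater than $-1$, so $X$ is canonical.
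\qed

\begin{rem}
The hypothesis on $|-K_X|$ in Theorem \ref{thm2} cannot be dropped. Let $C_9$ act on the quadric $x_0x_4+x_1^2+x_2x_3=0$ with weights $(1,0,3,6,8)$. The quotient is Gorenstein except at two points of type $\frac19(1,4,7)$, which are canonical by the Reid--Tai criterion. Its smooth locus has fundamental group $C_9$, and this group does not act symplectically on a K3 surface. We do not know the complete list for arbitrary canonical Fano threefolds, nor whether the bound $960$ holds for all of them.
\end{rem}

\begin{thebibliography}{KMO}

\bibitem[Am]{Am} F. Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. 94 (1999).

\bibitem[Bra]{Bra} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

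\bibitem[CS]{CS} C. Camacho, P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).

\bibitem[Ca]{Ca} J. Caravantes, \emph{Fano threefolds with noncyclic torsion in the divisor class group}, arXiv:0706.1958.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Fu]{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Ha]{Ha} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012).

\bibitem[HL]{HL} K. Hashimoto, K. Lee, \emph{Free automorphism groups of K3 surfaces with Picard number 3}, preprint.

\bibitem[KMO]{KMO} L. Kamenova, G. Mongardi, A. Oblomkov, \emph{Fixed loci of symplectic automorphisms of $K3^{[n]}$ and $n$-Kummer type manifolds}, arXiv:2308.14692.

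\bibitem[KZ]{KZ} J. Keum, D.-Q. Zhang, \emph{Fundamental groups of open K3 surfaces, Enriques surfaces and Fano 3-folds}, J. Pure Appl. Algebra 170 (2002).

\bibitem[Kh]{Kh} K. Khrabrov, \emph{Fano--Enriques threefolds of Fano index $>1$}, arXiv:2611.17893.

\bibitem[KW]{KW} R. Kiehl, R. Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem[MZ]{MZ} M. Miyanishi, D.-Q. Zhang, \emph{Gorenstein log del Pezzo surfaces of rank one}, J. Algebra 118 (1988); \emph{Gorenstein log del Pezzo surfaces II}, J. Algebra 156 (1993).

\bibitem[Mu]{Mu} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[Pr]{Pr} Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 196 (2005).

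\bibitem[RS]{RS} S. Rams, M. Sch\"utt, \emph{On Enriques surfaces with four cusps}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem[Re]{Re} M. Reid, \emph{Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[TX]{TX} Z. Tian, C. Xu, \emph{Finiteness of fundamental groups}, Compos. Math. 153 (2017).

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Springer, 2021.

\bibitem[Xi]{Xi} G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996).

\end{thebibliography}

\end{document}
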